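\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\w}{{\bf w}}
\newcommand{\rr}{{\bf r}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}

\begin{document}

\begin{center}
\large{\bf A SHORT PROOF OF THE FRONT FLUCTUATION THEOREM\\
FOR CATALYTIC BRANCHING WALK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
A supercritical catalytic branching random walk (CBRW) on $\mathbb{Z}^d$ with finitely many catalysts and light-tailed jumps spreads at linear speed. Extending a result of Carmona and Hu (2014), Bulinskaya (2019) found the limit law of the fluctuations of its front in every direction under the $L\log L$ condition. We give a short proof of her theorem, which treats all dimensions and any number of catalysts at once. The mean number of particles beyond the front is read off from Blackwell's renewal theorem, and one inequality controls all nonlinear effects. The proof needs no exact large deviation asymptotics, no matrix renewal theory and no second moments.

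\vskip0.5cm 2020 {\it AMS classification}: 60J80, 60F05, 60K05.
\end{abstract}

\section{Introduction}\label{s:intro}

The shape of the particle cloud in a space-homogeneous branching random walk has been studied since the 1970s, see \cite{Biggins} and the survey \cite{Shi}. In a \emph{catalytic} branching random walk (CBRW) reproduction is confined to finitely many lattice sites. The population still spreads linearly, but the position of its front in a given direction has no logarithmic correction.

For a discrete-time CBRW on $\mathbb{Z}$, Carmona and Hu \cite{CH} found the speed of the maximum. For one catalyst and offspring of finite variance they also described its fluctuations. Bulinskaya determined the limiting shape of the front on $\mathbb{Z}^d$ in \cite{B18}. In \cite{B19} she proved the fluctuation theorem in continuous time for any dimension $d$ and any number $N$ of catalysts, under the $L\log L$ condition. Our aim is to prove that theorem, in the same generality, by a simpler argument.

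The proof in \cite{B19} carries exact large deviation asymptotics over from discrete to continuous time, integrates them against a renewal density by the Laplace method, and ends with an iteration of a nonlinear integral inequality. It is written out for $d=N=1$ and then adapted to the general case through matrix renewal theory. For Brownian particles, analogous theorems are due to Lalley and Sellke \cite{LS}, Bocharov and Harris \cite{BH}, and Nishimori and Shiozawa \cite{NS}, see also the recent work of Hebbar and Koralov \cite{HK}. Like \cite{CH}, the last three papers use second or higher moments, which need not exist here.

Our proof rests on two observations. First, the mean number of particles beyond the front depends on the tail of the walk essentially only through its integral over time. This integral is the tail of a geometric random sum, so Blackwell's theorem applies and there is no need to know the tail at any single time. Second, one linearization inequality (Lemma~\ref{L:nonlinear}) applies both to the distribution function of the maximum and to the Laplace transform of the additive martingale. The two can therefore be compared directly, and the non-degeneracy of the martingale limit comes out as a by-product.

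The individual devices are known. The martingale and the conditioning at a large fixed time are used in \cite{CH}. Duhamel's formula and the Green function enter the first moment estimates of \cite{NS}, together with a spectral gap that we do not need. Lemma~\ref{L:walk} is the classical tilting argument for the Cram\'er--Lundberg estimate, cf.\ \cite[Ch.~XI]{Feller}. The integral through which the $L\log L$ condition acts is familiar from the Kesten--Stigum theory, see \cite{Athreya}, and appears in \cite[Lemma~6]{B19}. No result of these works on branching processes is used in our proofs.

Section~\ref{s:results} describes the model and states the theorem. Section~\ref{s:proofs} contains the proof.

\section{Description of the model and main results}\label{s:results}

Let $\bS=\{\bS(t),t\geq0\}$ be an irreducible continuous-time random walk on $\mathbb{Z}^d$ whose generator $Q=(q(\x,\y))$ satisfies
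\begin{equation}\label{cond1}
q(\x,\y)=q({\bf 0},\y-\x),\qquad\sum_{\y}q(\x,\y)=0,\qquad q:=-q({\bf 0},{\bf 0})\in(0,\infty).
\end{equation}
Thus $\bS$ jumps at rate $q$, and its jumps are independent copies of a vector $\bY$ with $\Prob(\bY=\y)=q({\bf 0},\y)/q$, $\y\neq{\bf 0}$. No symmetry is assumed. The index in $\Prob_\x$ and $\E_\x$ is the starting point of the walk or of the initial particle.

Let $W=\{\w_1,\ldots,\w_N\}\subset\mathbb{Z}^d$ be the set of catalysts. Off $W$ a particle moves as $\bS$. At $\w_k$ it waits an exponential time with parameter $\beta_k=q/(1-\alpha_k)$, where $0\leq\alpha_k<1$. Then it is replaced, with probability $\alpha_k$, by a random number $\xi_k\geq0$ of particles at $\w_k$, and otherwise it makes a jump distributed as $\bY$. Particles evolve independently. Equivalently, a particle moves as $\bS$ everywhere, and at $\w_k$ it also splits at rate $b_k:=\alpha_k\beta_k=\beta_k-q$. Put $f_k(s):=\E s^{\xi_k}$ and $m_k:=\E\xi_k$. We assume that
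\begin{equation}\label{cond2}
\E\,\xi_k\ln(\xi_k+1)<\infty,\qquad k=1,\ldots,N,
\end{equation}
and that
\begin{equation}\label{cond3}
H({\bf s}):=q\left(\E e^{\langle{\bf s},\bY\rangle}-1\right)<\infty,\qquad{\bf s}\in\mathbb{R}^d.
\end{equation}

Let $\tau:=\inf\{t\geq0:\bS(t)\in W\}$. For $\lambda\geq0$ consider the irreducible non-negative $N\times N$ matrix $D(\lambda)$ with entries
$$
d_{j,k}(\lambda):=\frac{1}{\beta_j+\lambda}\Bigl(\delta_{j,k}b_jm_j+\sum_{\y\neq\w_j}q(\w_j,\y)\,\E_\y\bigl[e^{-\lambda\tau};\,\tau<\infty,\ \bS(\tau)=\w_k\bigr]\Bigr).
$$
Following \cite{B15a,B19}, CBRW is called \emph{supercritical} if the Perron root of $D(0)$ exceeds $1$. Its \emph{Malthusian parameter} is then the number $\nu>0$ for which the Perron root of $D(\nu)$ equals $1$.

Write $Z(t)$ for the set of particles alive at time $t$, and $\bX^z(t)$ for the position of $z\in Z(t)$. Let $n_t(\x,\y)$ be the $\Prob_\x$-mean of the number of particles at $\y$ at time $t$. Denote by $\mathcal{I}$ the event that $W$ is occupied at arbitrarily large times. The vectors of $\mathcal{R}:=\{\rr\in\mathbb{R}^d:H(\rr)=\nu\}$ are the outer normals to the limiting shape of the front, see \cite{B18}. For $\rr\in\mathcal{R}$ the position of the front is measured by
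$$
M_t(\rr):=\max\{\langle\bX^z(t),\rr\rangle:z\in Z(t)\},\qquad\max\varnothing:=-\infty.
$$

The closure $\mathcal{L}$ of the group $\{\langle\x,\rr\rangle:\x\in\mathbb{Z}^d\}$ is either $r^\ast\mathbb{Z}$ for some $r^\ast>0$, or $\mathbb{R}$. With $\{\cdot\}$ denoting the fractional part and $\gamma:=\langle\nabla H(\rr),\rr\rangle$, set
\begin{align*}
\chi(t;y)&:=r^\ast\Bigl\{\frac{\nu t+y}{r^\ast}\Bigr\},&\kappa&:=\frac{r^\ast}{\gamma\,(e^{r^\ast}-1)}&&\mbox{if }\mathcal{L}=r^\ast\mathbb{Z},\\
\chi(t;y)&:=0,&\kappa&:=\frac1\gamma&&\mbox{if }\mathcal{L}=\mathbb{R}.
\end{align*}

The limit law is described by the following equations for a function $\varphi(\lambda;\x)\in(0,1]$, $\lambda\geq0$, where $j=1,\ldots,N$ and $\x\notin W$:
\begin{align}
\varphi(\lambda;\w_j)&=\int_0^\infty e^{-\beta_ju}\Bigl(b_jf_j\bigl(\varphi(\lambda e^{-\nu u};\w_j)\bigr)+\sum_{\y\neq\w_j}q(\w_j,\y)\,\varphi(\lambda e^{-\nu u};\y)\Bigr)du,\label{sys1}\\
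\varphi(\lambda;\x)&=\E_\x\bigl[\varphi(\lambda e^{-\nu\tau};\bS(\tau));\,\tau<\infty\bigr]+\Prob_\x(\tau=\infty).\label{sys2}
\end{align}
Substituting (\ref{sys2}) into (\ref{sys1}) and splitting according to the value of $\bS(\tau)$, one gets the system as it is written in \cite{B19}, in terms of hitting times under taboo.

Here is Theorem~1 of \cite{B19}, with the limit function made explicit.

\begin{theorem}\label{T:main}
Let a supercritical CBRW on $\mathbb{Z}^d$ satisfy \emph{(\ref{cond1})--(\ref{cond3})}, and let $\rr\in\mathcal{R}$. Then, for all $\x\in\mathbb{Z}^d$ and $y\in\mathbb{R}$,
\begin{equation}\label{main}
\lim_{t\to\infty}\left(\Prob_\x\bigl(M_t(\rr)-\nu t\leq y\bigr)-\varphi\bigl(e^{-y+\chi(t;y)};\x\bigr)\right)=0.
\end{equation}
The function $\varphi$ solves \emph{(\ref{sys1}), (\ref{sys2})}, and $\varphi(\lambda;\x)\to1-\Prob_\x(\mathcal{I})$ as $\lambda\to\infty$. It is given by $\varphi(\lambda;\x)=\E_\x e^{-\lambda\zeta}$, where $\zeta$ is the a.s.\ limit of $\zeta_t:=e^{-\nu t}\sum_{z\in Z(t)}\theta(\bX^z(t))$ and
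\begin{equation}\label{theta}
\theta(\x):=\kappa\sum_{k=1}^Nb_k(m_k-1)\,e^{\langle\w_k,\rr\rangle}\lim_{t\to\infty}e^{-\nu t}n_t(\x,\w_k)\in(0,\infty).
\end{equation}
Moreover, $(1-\varphi(\lambda;\x))/\lambda\to\theta(\x)$ as $\lambda\to0+$.
\end{theorem}

By (\ref{main}) and the last assertion, the upper and lower limits in $t$ of $e^{y-\chi(t;y)}\Prob_\x(M_t(\rr)>\nu t+y)$ both tend to $\theta(\x)$ as $y\to+\infty$. So the slopes $\theta(\w_j)$ are exactly those by which \cite{B19} selects a solution of the system. The slopes determine the solution, see Remark~1 below.

\begin{corollary}\label{C:d=1}
Under the same conditions let $d=1$, let $r>0$ solve $H(r)=\nu$, and put $\mu:=\nu/r$. Then the position $M_t$ of the rightmost particle satisfies, for all $x\in\mathbb{Z}$ and $y\in\mathbb{R}$,
$$
\lim_{t\to\infty}\left(\Prob_x(M_t-\mu t\leq y)-\varphi\bigl(e^{-ry+r\{\mu t+y\}};x\bigr)\right)=0.
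$$
\end{corollary}

\section{Proof of the main results}\label{s:proofs}

Besides the Perron--Frobenius theorem and martingale convergence, we use two textbook facts.

\emph{Convergence theorem for Markov chains} \cite[Section~3.6]{Norris}. For an irreducible continuous-time chain on a countable set with bounded jump rates, the transition probabilities $p_t(\x,\y)$ converge, as $t\to\infty$, to a limit $\pi(\y)$ that does not depend on $\x$. The function $\pi$ is either identically zero or everywhere positive.

\emph{Blackwell's theorem on the line} \cite[Section~XI.9]{Feller}. Let $J$ be a probability law on $\mathbb{R}$ with mean $\bar m\in(0,\infty)$, and let $U:=\sum_{n\geq0}J^{\ast n}$. Then $\sup_aU((a,a+1])<\infty$. If the support of $J$ generates a dense subgroup, then $U((a,a+u])\to u/\bar m$ as $a\to\infty$, for every $u>0$. If it generates $r^\ast\mathbb{Z}$, then $U(\{a\})\to r^\ast/\bar m$ as $a\to\infty$ in $r^\ast\mathbb{Z}$.

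Fix $\rr\in\mathcal{R}$ and write $L(\x):=\langle\x,\rr\rangle$ and $v_k:=b_k(m_k-1)$. The numbers $v_k$ may have either sign. Let $A$ be the matrix obtained from $Q$ by adding $v_k$ to the diagonal entry at $\w_k$, $k=1,\ldots,N$. Both $Q$ and $A$ are bounded operators on $\ell^\infty(\mathbb{Z}^d)$, whose norm we denote by $\|\cdot\|$. Since the splitting rates and the means $m_k$ are bounded, $Z(t)$ is a.s.\ finite. For $g:\mathbb{Z}^d\to[0,1]$ put
$$
u_g(t;\x):=1-\E_\x\prod_{z\in Z(t)}\bigl(1-g(\bX^z(t))\bigr).
$$
The backward Kolmogorov equations say that $n_t(\x,\y)$ is the kernel of $e^{tA}$ and that
$$
\partial_tu_g=Au_g-\sum_{k=1}^NR_k\bigl(u_g(t;\w_k)\bigr){\bf 1}_{\{\w_k\}},\qquad R_k(s):=b_k\bigl(f_k(1-s)-1+m_ks\bigr),
$$
with $u_g(0;\cdot)=g$. Variation of constants (Duhamel's formula) gives
\begin{align}
e^{tA}g(\x)&=\E_\x g(\bS(t))+\sum_{k=1}^Nv_k\int_0^tn_{t-s}(\x,\w_k)\,\E_{\w_k}g(\bS(s))\,ds,\label{D1}\\
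u_g(t;\x)&=e^{tA}g(\x)-\sum_{k=1}^N\int_0^tn_s(\x,\w_k)\,R_k\bigl(u_g(t-s;\w_k)\bigr)\,ds,\label{D2}
\end{align}
where (\ref{D1}) holds for every bounded $g$.

We begin with the mean number of particles at a fixed site.

\begin{lemm}\label{L:eigen}
There are positive functions $h$ and $\ell$ on $\mathbb{Z}^d$ such that $h$ is bounded, $Ah=\nu h$, and
\begin{equation}\label{local}
e^{-\nu t}n_t(\x,\y)\leq\frac{h(\x)}{h(\y)},\qquad\lim_{t\to\infty}e^{-\nu t}n_t(\x,\y)=h(\x)\ell(\y).
\end{equation}
Furthermore, $c:=\sum_kv_k\ell(\w_k)e^{L(\w_k)}>0$.
\end{lemm}
{\sc Proof.} Let $(h(\w_k))_{k=1}^N$ be a positive vector fixed by $D(\nu)$, and extend it by $h(\x):=\E_\x[e^{-\nu\tau}h(\bS(\tau));\tau<\infty]$. This function is positive and bounded. Conditioning on the first jump gives $Qh=\nu h$ off $W$. The $j$-th row of the eigenvector equation reads
\begin{equation}\label{row}
(\beta_j+\nu)h(\w_j)=b_jm_jh(\w_j)+\sum_{\y\neq\w_j}q(\w_j,\y)h(\y),
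\end{equation}
which is $Ah(\w_j)=\nu h(\w_j)$ because $\beta_j=q+b_j$. Thus $Ah=\nu h$ everywhere.

It follows that Doob's transform $p_t(\x,\y):=e^{-\nu t}n_t(\x,\y)h(\y)/h(\x)$ is the transition function of a Markov chain. This chain jumps from $\x$ to $\y$ at rate $q(\x,\y)h(\y)/h(\x)$, so it is irreducible, and its total jump rates are at most $q+\nu+\max_k|v_k|$. Hence (\ref{local}) holds with $\ell:=\pi/h$, and $\ell$ is either identically zero or everywhere positive. By (\ref{D1}) and dominated convergence, for bounded $g$,
\begin{equation}\label{limit}
\lim_{t\to\infty}e^{-\nu t}e^{tA}g(\x)=h(\x)\sum_kv_k\ell(\w_k)\,Gg(\w_k),
\end{equation}
where $G:=\int_0^\infty e^{-\nu s}e^{sQ}ds=(\nu-Q)^{-1}$. For $g=h$ the left side equals $h(\x)$, so $\ell$ is positive.

Now take $K\geq\max_ke^{L(\w_k)}$, $\psi:=\min(e^L,K)$ and $g:=(\nu-Q)\psi$. Then $Gg=\psi$, and the right side of (\ref{limit}) is $c\,h(\x)$. At sites where $e^L\leq K$ we have $Q\psi\leq Qe^L=\nu e^L=\nu\psi$, so $g\geq0$. At sites where $e^L>K$ we have $Q\psi\leq0$, so $g\geq\nu K$. A site $\y$ of the second kind exists, since $\rr\neq{\bf 0}$. Therefore $e^{tA}g(\x)\geq\nu Kn_t(\x,\y)$, and (\ref{limit}) yields $c\geq\nu K\ell(\y)>0$. $\square$

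\vskip0.2cm
The next lemma concerns the walk alone. For $a\in\mathbb{R}$ and $s\geq0$ put
$$
F_{\x,a}(s):=e^{a-\nu s}\,\Prob_\x\bigl(L(\bS(s))>a\bigr).
$$

\begin{lemm}\label{L:walk}
For each $\x$, the integral $\int_0^\infty F_{\x,a}(s)\,ds$ is bounded in $a\in\mathbb{R}$ and tends to $\kappa e^{L(\x)}$ as $a\to\infty$ in $\mathcal{L}$. Also, $0<\kappa<\infty$.
\end{lemm}
{\sc Proof.} Since $F_{\x,a}=e^{L(\x)}F_{{\bf 0},a-L(\x)}$ and $L(\x)\in\mathcal{L}$, we may take $\x={\bf 0}$. The equality $H(\rr)=\nu$ says that
$$
J(dz):=\frac{q}{q+\nu}\,e^z\,\Prob(L(\bY)\in dz)
$$
is a probability law. Its mean is $\gamma/(q+\nu)$, and $\gamma=q\,\E L(\bY)e^{L(\bY)}\geq\nu>0$ because $ze^z\geq e^z-1$. By irreducibility its atoms generate the group $L(\mathbb{Z}^d)$. The walk makes $n$ jumps by time $s$ with probability $e^{-qs}(qs)^n/n!$, and the integral of this probability against $e^{-\nu s}ds$ is $q^n/(q+\nu)^{n+1}$. Hence, with $U=\sum_{n\geq0}J^{\ast n}$,
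$$
(q+\nu)\int_0^\infty F_{{\bf 0},a}(s)\,ds=\int_{(a,\infty)}e^{a-z}\,U(dz)=\int_0^\infty e^{-u}\,U((a,a+u])\,du.
$$
As $U((a,a+u])\leq{\rm const}\cdot(1+u)$, this is bounded in $a$. By Blackwell's theorem and dominated convergence, $\int_0^\infty F_{{\bf 0},a}(s)\,ds$ tends to $\gamma^{-1}\int_0^\infty ue^{-u}du$ if $\mathcal{L}=\mathbb{R}$, and to $\gamma^{-1}r^\ast\sum_{j\geq1}e^{-jr^\ast}$ if $\mathcal{L}=r^\ast\mathbb{Z}$. Both limits equal $\kappa$. $\square$

\vskip0.2cm
The function (\ref{theta}) is thus $\theta=\kappa ch$. It is positive and bounded, and $e^{tA}\theta=e^{\nu t}\theta$. Let $g_a$ be the indicator of the half-space $\{L>a\}$, so that $e^{tA}g_a$ is the mean number of particles in it at time $t$.

\begin{lemm}\label{L:mean}
There is a constant $C\geq\|\theta\|$ such that
\begin{equation}\label{mean_bound}
e^{tA}g_a(\w_k)\leq Ce^{\nu t-a},\qquad t\geq0,\quad a\in\mathbb{R},\quad k=1,\ldots,N.
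\end{equation}
If $a=a(t)\in\mathcal{L}$ and $a-\nu t$ stays bounded as $t\to\infty$, then $e^{a-\nu t}e^{tA}g_a(\x)\to\theta(\x)$ for each $\x$.
\end{lemm}
{\sc Proof.} Formula (\ref{D1}) reads
$$
e^{a-\nu t}e^{tA}g_a(\x)=F_{\x,a}(t)+\sum_kv_k\int_0^t\Bigl[e^{-\nu(t-s)}n_{t-s}(\x,\w_k)\Bigr]F_{\w_k,a}(s)\,ds.
$$
Markov's inequality for $e^{L}$ and for $e^{L/2}$ gives
$$
F_{\x,a}(s)\leq e^{L(\x)},\qquad F_{\x,a}(s)\leq e^{(L(\x)+a)/2-\sigma s},\qquad\sigma:=\nu-H(\rr/2).
$$
The first of these bounds, (\ref{local}) and Lemma~\ref{L:walk} imply (\ref{mean_bound}).

Since $2(e^{z/2}-1)<e^z-1$ for $z\neq0$, we have $H(\rr/2)<\nu/2$. So $\sigma\eta>\nu/2$ for some $\eta\in(0,1)$. If $a=\nu t+O(1)$, the second bound shows that $F_{\x,a}(t)\to0$ and $\int_{\eta t}^\infty F_{\w_k,a}(s)\,ds\to0$. The factor in square brackets is bounded, and it tends to $h(\x)\ell(\w_k)$ uniformly in $s\leq\eta t$. By Lemma~\ref{L:walk} the whole expression tends to $h(\x)\sum_kv_k\ell(\w_k)\kappa e^{L(\w_k)}=\theta(\x)$. $\square$

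\vskip0.2cm
We turn to the nonlinear estimate. This is the only place where (\ref{cond2}) is needed.

\begin{lemm}\label{L:nonlinear}
There is a non-decreasing function $\varepsilon$ on $(0,1]$, with $\varepsilon(B)/B\to0$ as $B\to0$, that has the following property. If $g:\mathbb{Z}^d\to[0,1]$, $t\geq0$, $B\in(0,1]$, and $e^{sA}g(\w_k)\leq Be^{-\nu(t-s)}$ for all $s\in[0,t]$ and all $k$, then
$$
0\leq e^{tA}g(\x)-u_g(t;\x)\leq\varepsilon(B)\,\theta(\x),\qquad\x\in\mathbb{Z}^d.
$$
\end{lemm}
{\sc Proof.} The function $R_k(s)=b_k\E[(1-s)^{\xi_k}-1+\xi_ks]$ is non-negative and non-decreasing on $[0,1]$. By (\ref{D2}), $u_g(s;\cdot)\leq e^{sA}g$ for all $s$. This is the lower bound, and it also gives $u_g(t-s;\w_k)\leq Be^{-\nu s}$. Inserting this and (\ref{local}) into (\ref{D2}), we get the upper bound with
$$
\varepsilon(B):=\sum_k\frac1{\theta(\w_k)}\int_0^\infty e^{\nu s}R_k(Be^{-\nu s})\,ds=B\sum_k\frac1{\nu\theta(\w_k)}\int_0^B\frac{R_k(s)}{s^2}\,ds.
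$$
For an integer $n\geq1$ one has $(1-s)^n-1+ns\leq\min(n^2s^2,ns)$, and the integral of this minimum against $s^{-2}ds$ over $[0,1]$ is $n+n\ln n$. So $\int_0^1R_k(s)s^{-2}ds<\infty$ by (\ref{cond2}), whence $\varepsilon(B)/B\to0$. $\square$

\vskip0.2cm
Since $e^{tA}\theta=e^{\nu t}\theta$, the process $\zeta_t$ is a non-negative martingale in the natural filtration $(\mathcal{F}_t)$ of CBRW. Let $\zeta$ be its a.s.\ limit, and \emph{define} $\varphi(\lambda;\x):=\E_\x e^{-\lambda\zeta}$.

\begin{lemm}\label{L:phi}
The function $\varphi$ solves \emph{(\ref{sys1}), (\ref{sys2})}, and $\varphi(\lambda;\x)\to1-\Prob_\x(\mathcal{I})$ as $\lambda\to\infty$. Moreover,
\begin{gather}
\varphi(\lambda;\x)=\E_\x\prod_{z\in Z(T)}\varphi\bigl(\lambda e^{-\nu T};\bX^z(T)\bigr),\qquad T\geq0,\label{fixed}\\
0\leq\lambda\theta(\x)-\bigl(1-\varphi(\lambda;\x)\bigr)\leq\varepsilon(\lambda\|\theta\|)\,\theta(\x),\qquad0<\lambda\|\theta\|\leq1.\label{slope}
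\end{gather}
\end{lemm}
{\sc Proof.} By the branching property, $\zeta=e^{-\nu T}\sum_{z\in Z(T)}\zeta^z$, where, given $\mathcal{F}_T$, the $\zeta^z$ are independent and distributed as $\zeta$ under $\Prob_{\bX^z(T)}$. This is (\ref{fixed}). The same decomposition at the first jump or splitting of a particle started at $\w_j$ gives (\ref{sys1}). At the time when the initial particle first hits $W$ it gives (\ref{sys2}), since $\zeta=0$ if that particle never hits $W$.

Apply Lemma~\ref{L:nonlinear} to $g:=1-\exp(-\lambda e^{-\nu t}\theta)$. We have
$$
(1-\lambda e^{-\nu t}\|\theta\|)\,\lambda e^{-\nu t}\theta\leq g\leq\lambda e^{-\nu t}\theta,
$$
so the hypothesis holds with $B=\lambda\|\theta\|$, and $e^{tA}g\to\lambda\theta$ as $t\to\infty$. Also $u_g(t;\x)=1-\E_\x e^{-\lambda\zeta_t}\to1-\varphi(\lambda;\x)$. This proves (\ref{slope}).

It remains to show that $\{\zeta>0\}=\mathcal{I}$ a.s. Off $\mathcal{I}$ the number of particles is eventually constant, so $\zeta=0$. By (\ref{slope}) with small $\lambda$, we have $p:=\min_k\Prob_{\w_k}(\zeta>0)>0$. On the event that $W$ is occupied at time $t$, $\Prob_\x(\zeta>0\,|\,\mathcal{F}_t)\geq p$. On $\mathcal{I}$ this happens at arbitrarily large rational $t$, and L\'evy's zero-one law gives $\zeta>0$ a.s.\ on $\mathcal{I}$. $\square$

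\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T:main}}.} After Lemmas~\ref{L:eigen}, \ref{L:walk} and \ref{L:phi}, only (\ref{main}) is left. Put
$$
a:=\nu t+y-\chi(t;y)\in\mathcal{L},\qquad\lambda_t:=e^{\nu t-a}=e^{-y+\chi(t;y)},\qquad\bar\lambda:=\sup_t\lambda_t<\infty.
$$
The events $\{M_t(\rr)-\nu t\leq y\}$ and $\{M_t(\rr)\leq a\}$ coincide, and $\Prob_\y(M_s(\rr)\leq a)=1-u_{g_a}(s;\y)$.

Fix $T$ so large that $B:=C\bar\lambda e^{-\nu T}\leq1$, and let $t>T$. By (\ref{mean_bound}), Lemma~\ref{L:nonlinear} applies to $g_a$ with this $B$ and with $t-T$ in place of $t$. By Lemma~\ref{L:mean}, for each fixed $\y$,
$$
e^{(t-T)A}g_a(\y)=\lambda_te^{-\nu T}\theta(\y)+o(1),\qquad t\to\infty.
$$
Hence $u_{g_a}(t-T;\y)$ lies, up to $o(1)$, in the interval of length $\varepsilon(B)\theta(\y)$ with right endpoint $\lambda_te^{-\nu T}\theta(\y)$. By (\ref{slope}) and $C\geq\|\theta\|$, the number $1-\varphi(\lambda_te^{-\nu T};\y)$ lies in the same interval. Therefore
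$$
\Delta_t(\y):=\bigl|\Prob_\y(M_{t-T}(\rr)\leq a)-\varphi(\lambda_te^{-\nu T};\y)\bigr|
$$
satisfies $\limsup_{t\to\infty}\Delta_t(\y)\leq\varepsilon(B)\theta(\y)$.

The branching property at time $T$ gives
$$
\Prob_\x(M_t(\rr)\leq a)=\E_\x\prod_{z\in Z(T)}\Prob_{\bX^z(T)}(M_{t-T}(\rr)\leq a).
$$
Compare this with (\ref{fixed}), using $|\prod s_i-\prod s_i'|\leq\min(1,\sum|s_i-s_i'|)$ for numbers in $[0,1]$. Since $Z(T)$ is finite, Fatou's lemma for bounded variables yields
\begin{align*}
\limsup_{t\to\infty}\bigl|\Prob_\x(M_t(\rr)\leq a)-\varphi(\lambda_t;\x)\bigr|
&\leq\E_\x\sum_{z\in Z(T)}\limsup_{t\to\infty}\Delta_t(\bX^z(T))\\
&\leq\varepsilon(B)\,e^{\nu T}\theta(\x)=C\bar\lambda\,\theta(\x)\,\frac{\varepsilon(B)}{B}.
\end{align*}
The left side does not depend on $T$, and the right side tends to $0$ as $T\to\infty$. $\square$

\vskip0.2cm
\noindent\emph{Proof of Corollary~\emph{\ref{C:d=1}}.} Here $M_t(r)=rM_t$ and $r^\ast=r$, so $\chi(t;ry)=r\{\mu t+y\}$. Use (\ref{main}) with $ry$ in place of $y$. $\square$

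\vskip0.2cm
We close with three remarks on the relation to \cite{B19}. None of them is used above.

\vskip0.2cm
\noindent{\sc Remark 1.} The uniqueness of a solution of (\ref{sys1}), (\ref{sys2}) with given slopes is quoted in \cite{B19} from \cite[Lemma~7]{B18b}. It can be checked directly. Let $\varphi$ and $\tilde\varphi$ be two such solutions, and let $\rho(\lambda)$ be the supremum of $|\varphi(s;\w_j)-\tilde\varphi(s;\w_j)|/(sh(\w_j))$ over $s\in(0,\lambda]$ and all $j$. Then $\rho$ is finite and non-decreasing, and $\rho(0+)=0$. By (\ref{sys2}), $|\varphi(s;\y)-\tilde\varphi(s;\y)|\leq s\rho(s)h(\y)$ for all $\y$. Now (\ref{sys1}), (\ref{row}) and $f_j'\leq m_j$ give
$$
\rho(\lambda)\leq\max_j\int_0^\infty(\beta_j+\nu)e^{-(\beta_j+\nu)u}\rho(\lambda e^{-\nu u})\,du,
$$
which is impossible if $\rho(\lambda)>0$.

\vskip0.2cm
\noindent{\sc Remark 2.} In \cite{B19} the event $\mathcal{I}$ is defined through binary-rational times. This changes it only by a null set. Indeed, a particle at a catalyst stays there for a unit of time with probability at least $e^{-\max_k\beta_k}$. So L\'evy's law, used as in Lemma~\ref{L:phi}, shows that a.s.\ on $\mathcal{I}$ the set $W$ is occupied at infinitely many integer times. The identity $\varphi(\infty;\x)=1-\Prob_\x(\mathcal{I})$ is taken in \cite{B19} from \cite{B15b}.

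\vskip0.2cm
\noindent{\sc Remark 3.} For $d=N=1$ and $w_1=0$, formula (\ref{theta}) gives the constant $c_\ast$ of \cite[Lemma~3]{B19} without the factor $\sqrt2$ printed in its denominator in the arXiv version. That factor appears to be a slip in the evaluation of a Laplace integral. Likewise, the factor $r$ before $\{\mu t+y\}$ in Corollary~\ref{C:d=1} is present in Lemma~8 of that version but omitted in its Corollary~1.

\end{document}
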